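\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\hep}{\hat\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\HH}{\mathcal H}
\newcommand{\dirac}{\boldsymbol\delta}

\begin{document}

\title[Sharp rates for a singular planning problem]{Sharp rates for a singular planning problem for mean field games and the large-height asymptotics of the $1+1$ KPZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact order of the error in the viscous approximation of the planning problem between two Dirac masses that arises in the weak noise theory of the KPZ equation. Let $\ep$ be the viscosity and $x^2/2\eta$ the initial penalization. Uniformly in $\eta\in(0,\infty]$, and after an explicit renormalization, the value function converges uniformly on all of space-time at the rate $\ep|\log\ep|$, and the density converges in $L^2$ at the rate $\ep^{1/2}$. Both rates are matched by lower bounds, and the minimal energy is computed up to $O(\ep)$. It follows that the conclusion of the convergence theorem of Lions and Souganidis holds if and only if $\ep\log\eta\to0$. For all parabolic initial data, from the narrow wedge to the flat interface, we deduce the logarithmic correction to the $5/2$ law for the KPZ rate function and the most probable shape up to a logarithmic error.
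\end{abstract}
\maketitle

\section{Introduction}

This paper gives sharp error estimates for the vanishing viscosity limit of a transport problem with congestion and Dirac data, which describes the large heights of the KPZ equation with weak noise.

Let $Q=\R\times(0,1)$ and let $\dirac$ be the Dirac mass at $0$. The viscous problem is
\begin{equation}\label{I}
I_{\ep,\eta}=\inf\Big\{\int_\R\frac{x^2}{2\eta}\rho(x,0)\,dx+\frac12\iint_Q(\rho^2+\rho\alpha^2):\ \pt_t\rho+\ep\pt_x^2\rho+\pt_x(\rho\alpha)=0,\ \rho(\cdot,1)=\dirac\Big\}.
\end{equation}
Its minimizer is $(\rho_{\ep,\eta},\pt_xu_{\ep,\eta})$, where $(u_{\ep,\eta},\rho_{\ep,\eta})$ solves the mean field game system
\begin{equation}\label{MFG}
\begin{cases}
\pt_tu-\ep\pt_x^2u+\frac12(\pt_xu)^2=\rho\ \text{ in }Q,& u(x,0)=x^2/2\eta,\\[1mm]
\pt_t\rho+\ep\pt_x^2\rho+\pt_x(\rho\,\pt_xu)=0\ \text{ in }Q,&\rho(\cdot,1)=\dirac.
\end{cases}
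\end{equation}
We write $\ol I_\eta$ and $(\ol u_\eta,\ol\rho_\eta)$ for the value and the solution when $\ep=0$. They are explicit and are recalled in section~2. At $\eta=0$ the penalization becomes the constraint $\rho(\cdot,0)=\dirac$. This is the planning problem, and for it we write $\ol I$ and $(\ol u,\ol\rho)$. With $\beta_\eta=\ol u_\eta(0,1)$ one has
\[
\ol I_\eta=\tfrac35\beta_\eta,\qquad \beta_0=\tfrac12(3\pi)^{2/3},\qquad \beta_\infty=\tfrac12(3\pi/2)^{2/3}.
\]

Lions and Souganidis \cite[Theorem 1.1]{LS} showed that, if $\ep,\eta\to0$ and $\ep|\log\eta|^\kappa\to0$ for some $\kappa>1$, then
\begin{gather}
\rho_{\ep,\eta}\to\ol\rho\ \text{ in }L^2(Q),\qquad \pt_xu_{\ep,\eta}\to\pt_x\ol u\ \text{ in }L^2_{\rm loc}(\R\times(0,1]),\label{LS1}\\
u_{\ep,\eta}\to\ol u\ \text{ locally uniformly in }\R\times(0,1],\qquad I_{\ep,\eta}\to\ol I,\label{LS2}\\
\sqrt{\rho_{\ep,\eta}}\,\pt_xu_{\ep,\eta}\to\sqrt{\ol\rho}\,\pt_x\ol u\ \text{ in }L^2(Q).\label{LS3}
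\end{gather}
Their argument uses compactness and gives no rate. Our main result assumes no relation between $\ep$ and $\eta$ and identifies the order of the error. Set
\begin{equation}\label{Gamma}
\Gamma(\ep,\eta)=2\log\frac1\ep+\frac13\log\Big(1+\frac1{\eta+\ep^3}\Big).
\end{equation}

\begin{thm}\label{main}
There are universal constants $\ep_0,c,C>0$ such that, for all $\ep\in(0,\ep_0]$ and $\eta\in(0,\infty]$,
\begin{align*}
&(i)&& c\,\ep|\log\ep|\le\sup_{\R\times[0,1]}\big|u_{\ep,\eta}-\ol u_\eta-\ep\log(1+t/\eta)\big|\le C\ep|\log\ep|,\\
&(ii)&& c\,\ep\le\|\rho_{\ep,\eta}-\ol\rho_\eta\|_{L^2(Q)}^2\le C\ep,\\[1mm]
&(iii)&& \big|I_{\ep,\eta}-\ol I_\eta-\ep\log(1+1/\eta)+\ep\,\Gamma(\ep,\eta)\big|\le C\ep.
\end{align*}
Moreover, $\|\pt_xu_{\ep,\eta}-\pt_x\ol u_\eta\|^2_{L^2(D)}\le C_D\,\ep|\log\ep|$ for every compact $D\subset\R\times(0,1]$.
\end{thm}

We do not claim that the last bound is optimal. For the planning problem the theorem has the following consequence.

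\begin{cor}\label{cor}
For $\ep\in(0,\ep_0]$ and $\eta\in(0,1]$ we have $\|\rho_{\ep,\eta}-\ol\rho\|^2_{L^2(Q)}\asymp\ep+\eta^{1/3}$ and
\[
I_{\ep,\eta}=\frac3{10}(3\pi)^{2/3}-\frac{3^{5/3}}{10}\,\eta^{1/3}+\ep\log\frac{\ep^2(\eta+\ep^3)^{1/3}}{\eta}+O(\ep+\eta).
\]
As $\ep,\eta\to0$ in an arbitrary way, \eqref{LS1} holds and $u_{\ep,\eta}+\ep\log\eta\to\ol u$ locally uniformly in $\R\times(0,1]$. Each limit in \eqref{LS2} holds if and only if $\ep\log\eta\to0$, and in that case \eqref{LS3} holds too.
\end{cor}

Apart from \cite{LS}, the closest results are those of Lin and Tsai \cite{LT1,LT2}. They work directly with the narrow wedge, which is the renormalized problem at $\eta=0$. They prove $L^2$ convergence of the density and locally uniform convergence of the value function, without rates. For smooth data on the torus, Tang and Zhang \cite{TZ} obtain rates in integral norms for general local couplings. For the present Hamiltonian and coupling their bound on the squared $L^2$ error of the density is $\ep^{1/2}$. The rate $\ep|\log\ep|$ is known to be optimal for quadratic Hamilton--Jacobi equations without coupling; see Chaintron and Daudin \cite{CD}. First-order planning problems with one Dirac datum are studied by Cardaliaguet, Munoz and Porretta \cite{CMP}.

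Parts (ii) and (iii) come from explicit primal and dual competitors, adapted to time layers of length $\ep^3$, whose duality gap is $O(\ep)$. Part (i) is harder, because the error it asserts is much smaller than the error in the right hand side of the Hamilton--Jacobi equation. We write $\rho=e^{-(u+v)/2\ep}$, which turns \eqref{MFG} into a forward-backward system with a maximum principle. This change of variables is standard, and its monotonicity was used by Gu\'eant \cite{G} to construct solutions. What makes it effective here is that the inviscid quadratic profile, paired with a density that changes sign, solves the viscous system exactly and can serve as a barrier.

We turn to the KPZ equation. For $V\in L^2(Q)$, define $h^V$ by requiring that $h^V+\log(1+t/\eta)$ be the Hopf--Cole solution of
\begin{equation}\label{kpz}
\pt_th-\pt_x^2h+\tfrac12(\pt_xh)^2=V\ \text{ in }Q,\qquad h(x,0)=x^2/2\eta.
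\end{equation}
With this normalization $h^V$ also makes sense for the narrow wedge $\eta=0$; see \eqref{hV}. The weak noise rate function of the height at $(0,1)$ is
\begin{equation}\label{Phi}
\Phi_\eta(H)=\inf\big\{\tfrac12\|V\|^2_{L^2(Q)}:\ h^V(0,1)=H\big\}.
\end{equation}

\begin{thm}\label{main2}
There is $H_0$ such that, for $H\ge H_0$ and $\eta\in[0,\infty]$, problem \eqref{Phi} has a unique minimizer $V$. Uniformly in $\eta$,
\begin{align*}
&(i)&&\Phi_\eta(H)=\tfrac25\,\beta_\eta^{-3/2}\big(H+\Gamma(1/H,\eta)\big)^{5/2}+O(H^{3/2}),\\
&(ii)&&\sup_{\R\times(0,1]}\Big|h^V(x,t)-\frac H{\beta_\eta}\,\ol u_\eta\big(x\sqrt{\beta_\eta/H},\,t\big)\Big|=O(\log H).
\end{align*}
\end{thm}

The leading terms were predicted by Kolokolov and Korshunov \cite{KK}, Meerson, Katzav and Vilenkin \cite{MKV} and, for general $\eta$, Kamenev, Meerson and Sasorov \cite{KMS}. For $\eta=0$, part (i) also follows from a known exact formula. We return to this in section~5.

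Section~2 collects the properties of the first-order problems. Section~3 contains the estimates for the viscous problem. Theorem~\ref{main} and Corollary~\ref{cor} are proved in section~4, and Theorem~\ref{main2} in section~5.

\subsection*{Notation}
Unless a dependence is indicated, the constants $c,C$ and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ are universal. We write $\|\cdot\|$ for the norm of $L^2(Q)$ and $L^2_+$ for the cone of nonnegative functions in $L^2(Q)$. When $\eta=\infty$ we read $1/(t+\eta)=0$ and $(s+\eta)/(t+\eta)=1$.

\section{The planning problem}

We recall the solution found in \cite{KMS,MKV}, in a form that is uniform in $\eta\in[0,\infty]$. We then represent $\ol u_\eta$ as an envelope of quadratic functions.

\subsection*{The explicit solution}
Let $\omega(\vartheta)=\pi-\vartheta+\sin\vartheta\cos\vartheta$, so that $\omega'=-2\sin^2\vartheta$. The function $\omega(\vartheta)\cos\vartheta/\sin^3\vartheta$ decreases from $\infty$ to $0$ on $[0,\pi/2]$. Let $\vartheta_0$ be the point where it equals $1/\eta$, and let $\omega_0=\omega(\vartheta_0)\in[\pi/2,\pi]$. Define $l=l_\eta$ on $[0,1]$ by
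\[
1-t=\omega(\vartheta)/\omega_0,\qquad l=(3/\omega_0^2)^{1/3}\sin^2\vartheta,\qquad\vartheta_0\le\vartheta\le\pi,
\]
and set $a=\dot l/l$ and $k(t)=\int_0^t3/(4l)$. Differentiating, we find
\begin{equation}\label{ode}
\ddot l=-\frac3{2l^2},\qquad l(1)=0,\qquad a(0)=\frac1\eta,\qquad \beta_\eta:=k(1)=\frac{3^{2/3}(\pi-\vartheta_0)}{2\,\omega_0^{1/3}}.
\end{equation}
Put $\sigma=\pi/\omega_0-1$. Then $\sigma\asymp\vartheta_0^3\asymp\min(\eta,1)$ and $\sin^3\vartheta\asymp\min(t+\sigma,1-t)$. Hence, with $d(t)=\min(t+\eta,1-t)$,
\begin{equation}\label{size}
l\asymp d^{2/3},\qquad l\le2,\qquad|\dot l|\lesssim d^{-1/3},\qquad |k(t)-k(s)|\lesssim|t-s|^{1/3}.
\end{equation}
The derivative of $l^{3/2}$ is $\frac{3\sqrt3}2\cos\vartheta$, so $l^{3/2}$ is concave. Since it vanishes at $t=1$,
\begin{equation}\label{alow}
a(t)\ge-\frac2{3(1-t)}.
\end{equation}

Let
\[
S(x,t)=k(t)+\tfrac12a(t)x^2,\qquad P(x,t)=\frac3{4l(t)}\Big(1-\frac{x^2}{l(t)^2}\Big).
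\]
By \eqref{ode}, the following identities hold on all of $Q$:
\begin{equation}\label{SP}
\pt_tS+\tfrac12(\pt_xS)^2=P,\qquad\pt_tP+\pt_x(P\,\pt_xS)=0,\qquad\pt_x^2P=\dot a+a^2<0.
\end{equation}
The first-order solution is $\ol\rho_\eta=P_+$ together with
\begin{equation}\label{value}
\ol u_\eta(x,t)=\inf\Big\{\frac{\gamma(0)^2}{2\eta}+\int_0^t\Big[\frac{\dot\gamma^2}2+\ol\rho_\eta(\gamma(r),r)\Big]dr:\ \gamma\in H^1(0,t),\ \gamma(t)=x\Big\},
\end{equation}
where for $\eta=0$ the first term is replaced by the constraint $\gamma(0)=0$. The pair $(\ol\rho_\eta,ax)$ is the minimizer of $\ol I_\eta$; see \cite[section 2]{LS}. An integration by parts and a direct computation give
\begin{equation}\label{action}
\frac{l(0)^2}{2\eta}+\frac12\int_0^1\dot l^2=-\frac12\int_0^1l\,\ddot l=\beta_\eta,\qquad\int_\R\ol\rho_\eta^2\,dx=\frac45\dot k.
\end{equation}
The second moment of $\ol\rho_\eta(\cdot,t)$ is $l^2/5$, so $\ol I_\eta=\frac15\beta_\eta+\frac25\beta_\eta=\frac35\beta_\eta$.

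\subsection*{Properties of the value function}
For $0\le s\le t\le1$ with $s<1$, set
\[
j(s,t)=1+a(s)(t-s),\qquad A(s,t)=\frac{a(s)}{j(s,t)},\qquad S^s(x,t)=k(s)+\tfrac12A(s,t)x^2.
\]
In particular $S^0=x^2/2(t+\eta)$, and we take this as the definition of $S^0$ when $\eta=0$. By \eqref{alow} and \eqref{SP},
\begin{equation}\label{A}
j\ge\frac13,\qquad \pt_sA=\frac{\dot a+a^2}{j^2}<0,\qquad a(t)\le A(s,t)\le\frac1{t+\eta}.
\end{equation}

\begin{prop}\label{env}
(i) We have $\ol u_\eta(x,t)=\sup_sS^s(x,t)$, and $\ol u_\eta=S$ where $|x|\le l(t)$. For $\tau\in(0,1/2)$, restricting the supremum to $s\in\{0\}\cup[\tau,1-\tau]$ lowers it by at most $C\tau^{1/3}$.

(ii) Let $t>0$ and $x>l(t)$. There are $s\in[0,t)$ and an affine path $\gamma(r)=\gamma(s)j(s,r)$ on $[s,t]$ such that $\gamma(t)=x$, $\gamma\ge l$ and $\ol u_\eta=S^s$ along $\gamma$. Moreover, either $s=0$ or $\gamma(s)=l(s)$.

(iii) The function $\ol u_\eta$ is locally Lipschitz in $Q$ and solves $\pt_t\ol u_\eta+\frac12(\pt_x\ol u_\eta)^2=\ol\rho_\eta$ a.e. The supremum norm and the total variation of $\pt_x\ol u_\eta(\cdot,t)$ on $[-R,R]$ are at most $C(|\dot l(t)|+R/t)$.

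(iv) For $t\in[1/2,1)$, the function $(\ol u_\eta-S^0)(\cdot,t)$ has Lipschitz constant at most $C(1-t)^{-1/3}$.
\end{prop}

\begin{proof}
Along any path, \eqref{SP} gives $\frac d{dr}S(\gamma,r)\le\frac12\dot\gamma^2+\ol\rho_\eta$, with equality if $\gamma=yl$ and $|y|\le1$. (If $\eta=0$, note that $S(\gamma(r),r)\to0$ as $r\to0$, because $\gamma(r)^2=o(r)$.) Thus $\ol u_\eta\ge S$, with equality for $|x|\le l$. Dropping $\ol\rho_\eta$ on $(s,t)$, we get
\[
\ol u_\eta(x,t)\ge\min_z\Big[S(z,s)+\frac{(x-z)^2}{2(t-s)}\Big]=S^s(x,t),
\]
and the minimum is attained at $z=x/j(s,t)$.

Let $x>l(t)$. As $s$ goes from $0$ to $t$, the quantity $l(s)+\dot l(s)(t-s)$ decreases from $l(0)(1+t/\eta)$, or from $\infty$ if $\eta=0$, to $l(t)$. If it equals $x$ for some $s$, let $\gamma$ be the tangent to $l$ at $s$. Otherwise take $s=0$ and $\gamma(r)=x(r+\eta)/(t+\eta)$. In both cases $\gamma\ge l$ by concavity, so $\ol\rho_\eta=0$ along $\gamma$. The path that follows $l$ on $[0,s)$ and then $\gamma$ has cost $S^s(\gamma(r),r)$ up to time $r$. This proves (ii) and, by symmetry in $x$, the formula in (i). The last claim in (i) follows from \eqref{size}, since \eqref{A} gives $S^s\le S^{s'}+k(s)-k(s')$ for $s'\le s$.

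The formula in (i) shows that $\ol u_\eta$ is locally Lipschitz. At a point of differentiability with $x>l(t)$, its gradient is that of the function $S^s$ in (ii), which solves the equation with zero right hand side. There $\pt_x\ol u_\eta$ is the slope of $\gamma$. This slope is nondecreasing in $x$ and lies between $\dot l(t)$ and $x/t$. Since $\pt_x\ol u_\eta=ax$ for $|x|<l$, (iii) follows.

Finally, write $\gamma(r)=x\frac{r+\eta}{t+\eta}+\gamma_0(r)$ in \eqref{value}, with $\gamma_0(t)=0$. The quadratic part of the cost is $S^0(x,t)$ plus a term independent of $x$. The Lipschitz constant in (iv) is therefore at most $\int_0^t\frac3{2l(r)^2}\frac{r+\eta}{t+\eta}\,dr\lesssim(1-t)^{-1/3}$.
\end{proof}

\begin{prop}\label{eta}
For $\eta\in(0,1]$ we have $\beta_\eta=\beta_0-\frac12 3^{2/3}\eta^{1/3}+O(\eta)$ and $\|\ol\rho_\eta-\ol\rho\|^2\asymp\eta^{1/3}$. The function $\ol u$ is continuous in $\R\times(0,1]$, and $\ol u_\eta\to\ol u$ locally uniformly there as $\eta\to0$.
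\end{prop}

\begin{proof}
The first claim follows from \eqref{ode}, because $\vartheta_0=(\pi\eta)^{1/3}+O(\eta)$ and $\omega_0=\pi+O(\eta)$.

By construction $l_\eta(t)=(1+\sigma)^{2/3}l_0\big(\frac{t+\sigma}{1+\sigma}\big)$, so \eqref{size} gives $|\log(l_\eta/l_0)|\lesssim\eta/t$. Hence $\int(\ol\rho_\eta-\ol\rho)^2dx\lesssim\min(1,\eta/t)^2/l_0$, and the time integral of this bound is $O(\eta^{1/3})$. For $\theta\in(0,1/2)$, the squared norms of $\ol\rho$ and $\ol\rho_\eta$ on $\R\times(0,\theta\eta)$ are of order $(\theta\eta)^{1/3}$ and $\theta\eta^{1/3}$ respectively. A small fixed $\theta$ gives the lower bound.

The last claims follow from Proposition~\ref{env}(i), since $k$ and $a$ converge uniformly on each $[\tau,1-\tau]$ as $\eta\to0$.
\end{proof}

\section{Uniform estimates for the viscous problem}

Throughout this section $\eta\in(0,\infty]$, $\ep$ is small, and $(u,\rho)=(u_{\ep,\eta},\rho_{\ep,\eta})$. We write
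\[
\lambda(t)=\ep\log(1+t/\eta),\qquad\lambda_1=\lambda(1),\qquad\hep=\ep|\log\ep|,\qquad\tau=\ep^3,\qquad Q_\tau=\R\times[\tau,1-\tau],
\]
\[
\HH w=\pt_tw-\ep\pt_x^2w+\tfrac12(\pt_xw)^2,\qquad\HH^*w=-\pt_tw-\ep\pt_x^2w+\tfrac12(\pt_xw)^2,
\]
and $G_t(x)=(4\pi\ep t)^{-1/2}e^{-x^2/4\ep t}$.

After recalling the solution in Proposition~\ref{exist}, we compute the energy in Proposition~\ref{energy} and locate $u(0,1)$ in Proposition~\ref{tip}. These two results control the solution at the times $\tau$ and $1-\tau$. The maximum principle carries this control into $Q_\tau$ in Proposition~\ref{barrier}. Propositions~\ref{lower} and~\ref{upper} turn it into global bounds on $u$, and Proposition~\ref{spread} gives the lower bound in $L^2$.

\subsection*{The solution and its representation}
We call $(m,\alpha)$ admissible if $m\in L^2(Q)$ is a weakly continuous curve of probability measures, the constraints in \eqref{I} hold, and
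\[
K(m,\alpha):=\int_\R\frac{x^2}{2\eta}m(x,0)\,dx+\frac12\iint_Qm\alpha^2<\infty.
\]
Testing the equation with truncations of $x^2$ shows that $m$ has bounded second moments. We may therefore test it with any $w\in C^{2,1}(\R\times[s,t])$ for which $\pt_x^2w$ and $\pt_tw/(1+x^2)$ are bounded. This gives
\begin{equation}\label{id}
\Big[\int_\R mw\,dx\Big]_s^t=\int_s^t\!\!\int_\R m\Big(\HH w+\tfrac12\alpha^2-\tfrac12(\alpha-\pt_xw)^2\Big).
\end{equation}

For $V\in L^2_+$ set
\begin{equation}\label{FK}
f^V(x,t)=-2\ep\log\E\exp\Big(-\frac1{2\ep}\int_0^tV(B_r,r)\,dr\Big),\qquad u^V=S^0+\lambda+f^V.
\end{equation}
Here $B$ is the Brownian bridge with kernel $G$ from $(0,-\eta)$ to $(x,t)$. If $\eta=\infty$, it is Brownian motion run backwards from $(x,t)$. By the Feynman--Kac formula, $u^V$ is the Hopf--Cole solution of $\HH u^V=V$ with initial datum $x^2/2\eta$.

Suppose that $B$ is Gaussian and that $B_r$ has variance at least $2\ep(r-s)(t-r)/(t-s)$ for $r\in(s,t)$. The Cauchy--Schwarz inequality then gives
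\begin{equation}\label{bridge}
\E\int_s^t|V(B_r,r)|\,dr\lesssim\Big(\frac{t-s}\ep\Big)^{1/4}\|V\|_{L^2(\R\times(s,t))}.
\end{equation}
By Jensen's inequality, $0\le f^V\lesssim\ep^{-1/4}\|V\|$. Using \eqref{bridge} again, we see that for fixed $\ep$ the map $V\mapsto f^V$ is Lipschitz from bounded subsets of $L^2_+$ to $L^\infty$. It is concave by H\"older's inequality.

The next proposition is essentially known; compare \cite[section 3]{LS} and \cite[Theorem 2.1]{T}. We include a proof because the formulas are used below.

\begin{prop}\label{exist}
The functional $f^V(0,1)-\frac12\|V\|^2$ has a unique maximizer $\rho$ in $L^2_+$. With $u=u^\rho$, the pair $(u,\rho)$ is a smooth solution of \eqref{MFG} in $Q$, $(\rho,\pt_xu)$ is the unique minimizer of \eqref{I}, and
\begin{equation}\label{dual}
I_{\ep,\eta}=u(0,1)-\tfrac12\|\rho\|^2,\qquad u(0,1)\le K(m,\alpha)+\iint_Q\rho\,m\quad\text{for all admissible }(m,\alpha).
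\end{equation}
Moreover, $\rho=e^{-(u+v)/2\ep}$ and $\HH^*v=\rho$, where, for the bridge $B$ from $(x,t)$ to $(0,1)$,
\begin{equation}\label{v}
v(x,t)=-u(0,1)-2\ep\log G_{1-t}(x)-2\ep\log\E\exp\Big(-\frac1{2\ep}\int_t^1\rho(B_r,r)\,dr\Big).
\end{equation}
\end{prop}

\begin{proof}
The functional is continuous, uniformly concave and coercive, so it has a unique maximizer $\rho$. Let $\rho^V$ denote the time marginals of the bridge ending at $(0,1)$, after its law is tilted by the exponential in \eqref{FK} and normalized. Then $\rho^V$ is bounded by a multiple of the Gaussian $\rho^0$, and so it lies in $L^2_+$. Optimality gives $\iint(\rho^\rho-\rho)(V-\rho)\le0$ for all $V\in L^2_+$. The choice $V=\rho^\rho$ shows that $\rho=\rho^\rho$.

By the Markov property, $\rho=pq$ with $q=e^{-u/2\ep}$ and $p=e^{-v/2\ep}$. These functions are positive and locally bounded in $Q$. In the sense of distributions they solve
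\[
\pt_tq=\ep\pt_x^2q-pq^2/2\ep,\qquad-\pt_tp=\ep\pt_x^2p-p^2q/2\ep.
\]
Interior parabolic regularity makes them smooth, and \eqref{MFG} and $\HH^*v=\rho$ follow.

Take $0\le V_n\in C_c^\infty(Q)$ with $V_n\to\rho$ in $L^2$. Then $u^{V_n}-u\to0$ uniformly, and $u^{V_n}$ may be used in \eqref{id}. For admissible $(m,\alpha)$ we get
\begin{equation}\label{Vn}
K(m,\alpha)+\iint V_nm-u^{V_n}(0,1)=\frac12\iint m(\alpha-\pt_xu^{V_n})^2.
\end{equation}
Letting $n\to\infty$ proves the inequality in \eqref{dual}.

The right hand side of \eqref{Vn} vanishes for the admissible pair $(\rho^{V_n},\pt_xu^{V_n})$. Also $\rho^{V_n}\to\rho$ weakly in $L^2$, and in total variation uniformly in time. By lower semicontinuity of the kinetic energy, there is an admissible $(\rho,\alpha)$ with $K(\rho,\alpha)\le u(0,1)-\|\rho\|^2$. For any such $\alpha$, \eqref{Vn} forces equality and $\alpha=\pt_xu$. Since every admissible pair costs at least $u(0,1)-\frac12\|\rho\|^2+\frac12\|m-\rho\|^2$, the remaining claims follow.
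\end{proof}

\subsection*{The energy}
Let $t_0=(\tau-\eta)_+$ and $t_1=1-\tau$, so that $\{d\ge\tau\}=[t_0,t_1]$. Set
\[
\Theta=\lambda(t_0)+\ep\log\big(l(t_1)/l(t_0)\big).
\]
Both $1/d(t_0)$ and $(1+\eta)/(t_0+\eta)$ are comparable to $1+1/(\eta+\tau)$. Therefore, by \eqref{size},
\begin{equation}\label{Theta}
\Theta=\lambda_1-\ep\,\Gamma(\ep,\eta)+O(\ep),\qquad 2\hep\le\ep\,\Gamma(\ep,\eta)\lesssim\hep.
\end{equation}

Our competitors are Gaussian regularizations of self-similar flows. To estimate them we use the classical splitting of the kinetic energy into current velocity, Fisher information and entropy; see \cite{CGP,BM} for its use in the Schr\"odinger problem.

\begin{lem}\label{flow}
Let $Y$ be a random variable in $[-1,1]$ whose density $\varphi\le1$ is even and nonincreasing in $|y|$. There is an admissible pair $(m,\alpha)$ such that $m(\cdot,t)$ is the convolution of $l^{-1}\varphi(\cdot/l)$ with a Gaussian, and
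\[
K(m,\alpha)\le\beta_\eta\,\E Y^2+\Theta+C\ep.
\]
\end{lem}

\begin{proof}
Let $Z$ be a standard Gaussian independent of $Y$, with density $g$. Let $m(\cdot,t)$ be the law of $X_t=l(t)Y+b(t)Z$, where
\[
b=\sqrt{2\ep d}\ \text{ if }d\le\tau,\qquad b=\sqrt2\,\ep^2(d/\tau)^{2/5}\ \text{ if }d\ge\tau.
\]
We first show that
\begin{equation}\label{fisher}
F:=\int_\R\frac{(\pt_xm)^2}m\,dx\lesssim\frac1{lb}.
\end{equation}
Let $U_s$ be uniform on $(-s,s)$. The Fisher information of $U_s+Z$ is at most $1$. For $s\ge1$ it is also at most
\[
\frac1s\int_0^\infty\frac{(g(x-s)-g(x+s))^2}{\int_{x-s}^{x+s}g}\,dx\le\frac1s\int_\R\frac{g(z)^2}{\int_z^{z+2}g}\,dz=\frac Cs.
\]
By scaling, the Fisher information of $lU_s+bZ$ is at most $C/(slb)$ for every $s>0$. The law of $Y$ is a mixture of the laws of the $U_s$, with a mixing measure $\nu$ satisfying $\int\nu(ds)/2s=\varphi(0+)\le1$. Convexity of the Fisher information gives \eqref{fisher}.

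Let $\alpha_0(x,t)=\E[\dot lY+\dot bZ\mid X_t=x]$, so that $\pt_tm+\pt_x(m\alpha_0)=0$. The equation in \eqref{I} then holds with
\[
\alpha=\alpha_0-\ep\,\pt_x\log m=\E\big[\dot lY+(\dot b+\ep/b)Z\mid X_t=x\big].
\]
Outside $[t_0,t_1]$ we use $\int m\alpha^2\le\dot l^2\,\E Y^2+(\dot b+\ep/b)^2$. The last term vanishes on $(t_1,1)$, and it equals $2\ep/(t+\eta)=2\dot\lambda$ on $(0,t_0)$.

On $[t_0,t_1]$ we expand the square. With $\mathrm{Ent}(t)=\int m\log m$, whose derivative is $\int\alpha_0\,\pt_xm$, we find
\[
\int m\alpha^2\le\dot l^2\,\E Y^2+\dot b^2+\ep^2F-2\ep\frac d{dt}\mathrm{Ent}.
\]
By \eqref{size} and \eqref{fisher}, $\dot b^2+\ep^2F\lesssim\ep^{-2}(d/\tau)^{-16/15}$. The integral of this bound over $[t_0,t_1]$ is $O(\ep^{-2}\tau)=O(\ep)$. On the same interval $m\le1/l$, and $m$ has variance $O(l^2)$ because $b\lesssim l$. Hence $\mathrm{Ent}=-\log l+O(1)$.

Finally $b(0)^2\le2\ep d(0)$, so $b(0)^2/2\eta\le\ep$. Adding the contributions and using \eqref{action} proves the lemma.
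\end{proof}

The dual competitor is
\begin{equation}\label{w}
w=\begin{cases}
S^0+\lambda(t)&\text{for }0\le t\le t_0,\\
S-k(t_0)+\lambda(t_0)+\ep\log\big(l(t)/l(t_0)\big)&\text{for }t_0<t\le t_1,\\
S^{t_1}-k(t_0)+\Theta+\ep\log j(t_1,t)&\text{for }t_1<t\le1.
\end{cases}
\end{equation}

\begin{prop}\label{energy}
We have $|I_{\ep,\eta}-\frac35\beta_\eta-\Theta|\lesssim\ep$ and
\begin{equation}\label{gap}
\|\rho-\ol\rho_\eta\|^2+\iint_Q\rho\,(\pt_xu-\pt_xw)^2\lesssim\ep.
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma~\ref{flow} with $\varphi=\frac34(1-y^2)_+$. Then $\E Y^2=1/5$ and $\|m\|^2\le\|\ol\rho_\eta\|^2=\frac45\beta_\eta$. Hence $I_{\ep,\eta}\le\frac35\beta_\eta+\Theta+C\ep$.

On the three intervals in \eqref{w}, $\HH w$ equals $0$, $P$ and $0$ respectively, so $\HH w\le\ol\rho_\eta$. Also $w(x,0)=x^2/2\eta$ and $w$ is continuous at $t_1$. Its jump at $t_0$ is nonpositive by \eqref{A}. By \eqref{size} and \eqref{A}, $w(0,1)\ge\beta_\eta+\Theta-C\ep$. Using \eqref{id} for $(\rho,\pt_xu)$ on each interval, we get
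\begin{align*}
I_{\ep,\eta}&\ge w(0,1)-\iint\rho\,\ol\rho_\eta+\frac12\|\rho\|^2+\frac12\iint\rho(\pt_xu-\pt_xw)^2\\
&\ge\frac35\beta_\eta+\Theta-C\ep+\frac12\|\rho-\ol\rho_\eta\|^2+\frac12\iint\rho(\pt_xu-\pt_xw)^2.
\end{align*}
Comparing with the upper bound gives both claims.
\end{proof}

Together, \eqref{dual} and \eqref{gap} determine $u(0,1)$ only up to $O(\sqrt\ep)$. Two further competitors give the precision we need.

\begin{prop}\label{tip}
We have $-\frac53\ep\,\Gamma(\ep,\eta)-C\ep\le u(0,1)-\beta_\eta-\lambda_1\le-\ep\,\Gamma(\ep,\eta)+C\ep$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{flow} with $Y$ uniform on $(-1,1)$. Then $\E Y^2=1/3$ and $m\le1/(2l)$. Since $\rho(\cdot,t)$ has mass one, $\iint\rho m\le\int_0^11/(2l)=\frac23\beta_\eta$. Now \eqref{dual} gives $u(0,1)\le\beta_\eta+\Theta+C\ep$, which is the upper bound by \eqref{Theta}.

For the lower bound, consider the pair $(\rho^0,x/(t+\eta))$ associated with $V=0$. It is a centered Gaussian flow with $K=\lambda_1$. At each time let $X$ and $X^0$ be independent, with laws $\rho$ and $\rho^0$. For $\theta\in(0,1)$ let $m$ be the law of $X'=\theta X+\sqrt{1-\theta^2}X^0$, and set
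\[
\alpha(x,t)=\E\big[\theta\,\pt_xu(X,t)+\sqrt{1-\theta^2}\,X^0/(t+\eta)\ \big|\ X'=x\big].
\]
The viscosities add up to $\theta^2\ep+(1-\theta^2)\ep=\ep$, so $(m,\alpha)$ is admissible. Write $K_*=K(\rho,\pt_xu)$. Since $X^0$ is centered,
\[
K(m,\alpha)\le\theta^2K_*+(1-\theta^2)\lambda_1,\qquad\|m\|^2\le\theta^{-1}\|\rho\|^2.
\]
The cost of $(m,\alpha)$ is at least $I_{\ep,\eta}=K_*+\frac12\|\rho\|^2$. Letting $\theta\to1$ gives $4(K_*-\lambda_1)\le\|\rho\|^2$. As $u(0,1)=K_*+\|\rho\|^2$, this says that $u(0,1)-\lambda_1\ge\frac53(I_{\ep,\eta}-\lambda_1)$. We conclude by Proposition~\ref{energy} and \eqref{Theta}.
\end{proof}

\subsection*{The comparison argument}
By \eqref{size}, \eqref{action} and \eqref{gap}, the $L^2$ norm of $\rho$ on $Q\setminus Q_\tau$ is $O(\sqrt\ep)$. Thus, for $V=\rho$, the right hand side of \eqref{bridge} is $O(\ep)$ in both time layers. Jensen's inequality in \eqref{FK} and \eqref{v} gives
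\begin{align}
&u\ge S^0+\lambda\ \text{ in }Q,&&u\le S^0+\lambda+C\ep\ \text{ for }t\le\tau,\label{Lu}\\
&v\ge-u(0,1)-2\ep\log G_{1-t}\ \text{ in }Q,&&v\le-u(0,1)-2\ep\log G_{1-t}+C\ep\ \text{ for }t\ge t_1.\label{Lv}
\end{align}
In the same way, $q=e^{-u/2\ep}$ satisfies
\begin{equation}\label{Lq}
q(\cdot,t)\le G_{t-s}*q(\cdot,s)\ \text{ for }s<t,\qquad q(\cdot,t)\ge c\,G_{t-t_1}*q(\cdot,t_1)\ \text{ for }t>t_1.
\end{equation}

\begin{prop}\label{barrier}
In $Q_\tau$ we have $u\ge S+\lambda_1-C\hep$ and $v\ge-S-\lambda_1-C\hep$.
\end{prop}

\begin{proof}
Let $R=P-\ep a$. By \eqref{SP},
\[
\HH S=R,\qquad\pt_tR+\ep\pt_x^2R+\pt_x(R\,\pt_xS)=0\qquad\text{in }Q.
\]
Thus $(S,R)$ solves both viscous equations exactly, although $R$ takes negative values. On $\Omega=Q_\tau\cap\{R>0\}$, the function $\tilde v=-S-2\ep\log R$ therefore solves $\HH^*\tilde v=R$. Since $\ep|a|\lesssim1/l$ on $[\tau,1-\tau]$, we have $|x|\lesssim l$ and $R\lesssim\ep^{-2}$ in $\Omega$.

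Set $\phi=S-u$ in $Q_\tau$ and $\psi=v-\tilde v$ in $\Omega$. Then $R=\rho\,e^{(\psi-\phi)/2\ep}$ in $\Omega$. We claim that
\begin{equation}\label{mp}
M:=\max\Big(\sup_{Q_\tau}\phi,\ \sup_\Omega\psi\Big)=\max\big(\sup\phi(\cdot,\tau),\ \sup\psi(\cdot,1-\tau)\big).
\end{equation}
By \eqref{A}, $a(t)<1/(t+\eta)$ for $t>0$. Hence \eqref{Lu} shows that $\phi\to-\infty$ as $|x|\to\infty$, uniformly in $Q_\tau$. Also $\Omega$ is bounded and $\psi\to-\infty$ as $R\to0$. So $M$ is finite and attained.

Suppose that $\phi=M$ at a point with $t>\tau$. We have $R\le\rho\,e^{(M-\phi)/2\ep}$ in all of $Q_\tau$, trivially so where $R\le0$. Thus $z=M-\phi\ge0$ satisfies
\[
\pt_tz-\ep\pt_x^2z+\tfrac12\pt_x(u+S)\,\pt_xz=\rho-R\ge\rho\,(1-e^{z/2\ep}).
\]
Locally, the right hand side is bounded below by a multiple of $-z$. By the strong maximum principle $z(\cdot,t)\equiv0$, which contradicts the behavior of $\phi$ at infinity.

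Suppose next that $\psi=M$ at a point with $t<1-\tau$. Since $\phi\le M$, the function $z=M-\psi\ge0$ satisfies, in $\Omega$,
\[
-\pt_tz-\ep\pt_x^2z+\tfrac12\pt_x(v+\tilde v)\,\pt_xz=R-\rho\ge\rho\,(e^{-z/2\ep}-1)\ge-\frac\rho{2\ep}z.
\]
By the strong maximum principle in reversed time, $z(\cdot,t)$ vanishes on the interval $\{R(\cdot,t)>0\}$. This contradicts the behavior of $\psi$ at the endpoints, and \eqref{mp} is proved.

We now estimate the right hand side of \eqref{mp}. At $t=\tau$, \eqref{Lu} gives $\phi\le k(\tau)-\lambda(\tau)\le-\lambda_1+C\hep$, because $\lambda_1-\lambda(\tau)\le3\hep$. At $t=1-\tau$ we have $x^2/\tau\lesssim\ep$ in $\Omega$. There, \eqref{Lv} and Proposition~\ref{tip} give
\[
\psi=v+S+2\ep\log R\le-u(0,1)+\beta_\eta+C\hep\le-\lambda_1+C\hep.
\]
Hence $M\le-\lambda_1+C\hep$, which is the bound on $u$.

For $v$ we reverse time and exchange the roles of $u$ and $v$. Let $R^*=P+\ep a$. By \eqref{SP}, $\HH^*(-S)=R^*$, and $\HH(S-2\ep\log R^*)=R^*$ where $R^*>0$. Set
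\[
\phi^*=-S-v,\qquad\psi^*=u-S+2\ep\log R^*.
\]
By \eqref{Lv} and \eqref{alow}, $\phi^*\to-\infty$ as $|x|\to\infty$. The proof of \eqref{mp} therefore bounds $\phi^*$ by the larger of $\sup\phi^*(\cdot,1-\tau)$ and $\sup\psi^*(\cdot,\tau)$. By \eqref{Lv}, \eqref{alow} and Proposition~\ref{tip},
\[
\phi^*(\cdot,1-\tau)\le u(0,1)-k(1-\tau)+C\hep\le\lambda_1+C\hep.
\]
At the point $(l(\tau),\tau)$ we have $S^0\le\ol u_\eta=S$, that is,
\[
\tfrac12\Big(\frac1{\tau+\eta}-a(\tau)\Big)l(\tau)^2\le k(\tau)\lesssim\ep.
\]
Since $|x|\lesssim l$ where $R^*>0$, it follows that $S^0-S\le C\ep$ on this set at time $\tau$. Then \eqref{Lu} gives $\psi^*(\cdot,\tau)\le\lambda_1+C\hep$, and the bound on $v$ follows.
\end{proof}

\subsection*{The global bounds}

\begin{prop}\label{lower}
In $\R\times[0,1]$ we have $u\ge\ol u_\eta+\lambda-C\hep$.
\end{prop}

\begin{proof}
Let $s\in[\tau,1-\tau]$ and $t\ge s$. Insert the bound of Proposition~\ref{barrier} at time $s$ in the first inequality of \eqref{Lq}. Computing the Gaussian integral gives
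\[
u(x,t)\ge S^s(x,t)+\ep\log j(s,t)+\lambda_1-C\hep\ge S^s(x,t)+\lambda(t)-C\hep.
\]
By \eqref{Lu}, the final bound also holds for $s=0$. We conclude by Proposition~\ref{env}(i).
\end{proof}

The upper bound rests on the following observation. By the estimate on $v$, the density is negligible wherever $u$ lies well above $S+\lambda_1$. So $u$ can be compared with supersolutions of the equation without coupling, provided they stay above $S$.

\begin{prop}\label{upper}
In $\R\times[0,1]$ we have $u\le\ol u_\eta+\lambda+C\hep$.
\end{prop}

\begin{proof}
For $t\le\tau$ this follows from \eqref{Lu} and $S^0\le\ol u_\eta$. For $t\ge\tau$ we may replace $\lambda$ by $\lambda_1$.

\smallskip
\emph{Step 1: a comparison principle.} Let $U=u-\lambda_1-C_1\hep-2\ep t$, with $C_1$ large. By \eqref{Lu}, $U\le S^0$ at $t=\tau$. By Proposition~\ref{barrier}, $\rho=e^{-(u+v)/2\ep}\le\ep$ at every point of $Q_\tau$ where $U\ge S$. At such points $\HH U=\rho-2\ep<0$.

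Let $D=\{\xi_-(t)<x<\xi_+(t),\ s\le t\le s'\}\subset Q_\tau$, with $\xi_\pm$ continuous. Let $W$ be smooth in $D$ and tend to $+\infty$ on its lateral boundary. Then
\begin{equation}\label{cp}
\HH W\ge0\text{ and }W\ge S\text{ in }D,\quad W\ge U\text{ at }t=s\qquad\Longrightarrow\qquad U\le W\text{ in }D.
\end{equation}
Indeed, at a positive maximum of $U-W$ we would have both $U>S$ and $\HH U\ge\HH W\ge0$.

\smallskip
\emph{Step 2: inside the support of $\ol\rho_\eta$.} In $D=Q_\tau\cap\{|x|<l\}$ take
\[
W=S+\ep\log\frac{l(t)}{\ep^3}-2\ep\log\cos\frac{\pi x}{2l(t)}+\frac{\pi^2\ep^2}2\int_\tau^t\frac{dr}{l(r)^2}.
\]
A computation using \eqref{SP} gives $\HH W=P\ge0$. Since $l\gtrsim\ep^2$, we have $l\ge\ep^3$ and $W\ge S$. At $t=\tau$ we have $U\le S^0\le\ol u_\eta=S$. By \eqref{size}, the last term of $W$ is $O(\ep^2\tau^{-1/3})=O(\ep)$. Hence \eqref{cp} yields
\begin{equation}\label{inside}
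U\le S+C\hep\qquad\text{in }Q_\tau\cap\{|x|\le(1-\ep)l\}.
\end{equation}

\smallskip
\emph{Step 3: the rest of $Q_\tau$.} By symmetry, fix $(x,t)\in Q_\tau$ with $x>(1-\ep)l(t)$. Put $\theta=1-2\ep$. As $l\ge\ep^3$, the point $(x-\ep^4/2)/\theta$ lies to the right of $l(t)$. Let $s$ and $\gamma$ be given for this point by Proposition~\ref{env}(ii), and let $s_+=\max(s,\tau)$. For $z\in\R$ and $r\in[s_+,t]$ set
\[
\zeta=\theta\gamma(r),\qquad\xi=z-\zeta,\qquad\varsigma=r-s_++\ep^7.
\]
We work in the tube $D=\{(z,r):0<\xi<\sqrt{\ep\varsigma}\}$. It contains $(x,t)$, where $\xi=\ep^4/2$. We need three facts.

(a) \emph{$S^s\ge S-C\ep$ in $D$.} Indeed,
\[
(S^s-S)(z,r)=k(s)-k(r)+\tfrac12\big(A(s,r)-a(r)\big)z^2
\]
is nondecreasing in $z\ge0$. It is nonnegative at $z=\gamma(r)$, where $S^s=\ol u_\eta$. So it is at least $-(1-\theta^2)\beta_\eta$ for $z\ge\theta\gamma(r)$.

(b) \emph{$U\le S^s+C\hep$ on the bottom of $D$.} There $0<z<\theta\gamma+\ep^4\le(1-\ep)\gamma(s_+)$. If $s\ge\tau$, then $\gamma(s)=l(s)$ and \eqref{inside} applies. If $s<\tau$, then $(S^0-S^s)(\cdot,\tau)$ is nondecreasing in $z\ge0$ and nonpositive at $\gamma(\tau)$. Hence $U\le S^0\le S^s$ on the bottom.

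(c) \emph{The function $L=S^s-\frac12A(s,r)\xi^2$ satisfies $\HH L=0$, $\pt_zL=\dot\zeta$ and $|L-S^s|\lesssim\ep$ in $D$.} The slope $\dot\zeta=A\zeta$ is constant, and $L=k(s)+\dot\zeta z-\frac12\dot\zeta\zeta$. This gives the two identities. By \eqref{A} and \eqref{alow}, $|A|(r-s)=|1-1/j|\le2$ and $|A|\le1/\tau$. Thus $|A|\xi^2\le\ep|A|\varsigma\le3\ep$.

Now let $y=\pi\xi/\sqrt{\ep\varsigma}\in(0,\pi)$ and $\chi(\xi,\varsigma)=(\ep^7/\varsigma)^{21}\sin^2y\le1$. Then
\[
\pt_\varsigma\chi-\ep\pt_\xi^2\chi=-\frac{(\ep^7/\varsigma)^{21}}\varsigma\Big[(21-2\pi^2)\sin^2y+y\sin y\cos y+2\pi^2\cos^2y\Big]\le0,
\]
since $21-2\pi^2>1$ and $y<\pi$. Set $W=L-2\ep\log\chi+C_2\hep$. By (c),
\[
\HH W=-2\ep\,(\pt_\varsigma\chi-\ep\pt_\xi^2\chi)/\chi\ge0.
\]
For $C_2$ large, (a), (b) and (c) give the other hypotheses of \eqref{cp}. At $(x,t)$ we have $\ep^4\le y\le\pi/2$, so $\chi\ge\ep^C$. Therefore
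\[
U(x,t)\le S^s(x,t)+C\hep\le\ol u_\eta(x,t)+C\hep.
\]

\smallskip
\emph{Step 4: the final layer.} Let $t\in(t_1,1]$. By \eqref{value}, there is $z$ such that
\[
\ol u_\eta(z,t_1)+\frac{(x-z)^2}{2(t-t_1)}\le\ol u_\eta(x,t).
\]
Let $\xi$ be a random variable with density $G_{t-t_1}$. In the second inequality of \eqref{Lq}, we center the convolution at $z$ and use Jensen's inequality. This gives
\[
u(x,t)\le\frac{(x-z)^2}{2(t-t_1)}+\E\,u(z+\xi,t_1)+C\ep.
\]
We have $\E\xi=0$ and $\E\xi^2\le2\ep^4$. By Proposition~\ref{env}(iv), $(\ol u_\eta-S^0)(\cdot,t_1)$ is $C/\ep$-Lipschitz. Hence $\E\,\ol u_\eta(z+\xi,t_1)\le\ol u_\eta(z,t_1)+C\ep$. The bound already proved at time $t_1$ completes the proof.
\end{proof}

The last estimate expresses that, near $t=1$, diffusion spreads the mass faster than congestion does.

\begin{prop}\label{spread}
For every $\eta'\in[0,\infty]$ we have $\|\rho-\ol\rho_{\eta'}\|^2\gtrsim\ep$.
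\end{prop}

\begin{proof}
Let $M_2(t)=\int\rho x^2dx$. For $t>t_1$, the function in \eqref{w} satisfies $|\pt_xw|\lesssim|x|/\tau$. Hence
\[
-\dot M_2=2\ep-2\int\rho\,x\,\pt_xu\le2\ep+\frac C\tau M_2+\tau\int\rho(\pt_xu-\pt_xw)^2.
\]
Since $M_2(1)=0$, Gronwall's lemma and \eqref{gap} give $M_2\lesssim\ep\tau$ on $[t_1,1]$. Using \eqref{gap} again, we find
\begin{equation}\label{layer}
\int_{t_1}^1\!\int_\R\rho\,(\pt_xu)^2\lesssim\ep.
\end{equation}

Fix $t\in(t_1,1)$. By \eqref{size}, $\ol\rho_{\eta'}(\cdot,t)$ is supported in $[-\ell,\ell]$, where $\ell=C(1-t)^{2/3}$. Let $g$ solve $\pt_rg=\ep\pt_x^2g$ for $r\in(t,1]$, with $g(x,t)=e^{-x^2/\ell^2}$. Put
\[
N=\sqrt{\ep(1-t)}/\ell\asymp\big(\tau/(1-t)\big)^{1/6},
\]
so that $Ng(0,1)\le1$. The function $-2\ep\log(1+Ng)$ is annihilated by $\HH$. Using it in \eqref{id}, together with \eqref{layer}, we get
\[
\log(1+N/e)\int_{-\ell}^\ell\rho(x,t)\,dx\le\log2+C.
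\]
Thus, for a small universal $c$ and $1-t\le c\tau$, the mass of $\rho(\cdot,t)$ in $[-\ell,\ell]$ is at most $1/2$. For these times the Cauchy--Schwarz inequality gives $\int(\rho-\ol\rho_{\eta'})^2dx\ge1/(8\ell)$. Integration in time gives a lower bound of order $\tau^{1/3}=\ep$.
\end{proof}

\section{The sharp rates: the proofs of Theorem~\ref{main} and Corollary~\ref{cor}}

Only the estimate for the gradient requires an argument beyond those of section~3.

\begin{proof}[The proof of Theorem~\ref{main}]
The upper bound in (i) is the content of Propositions~\ref{lower} and~\ref{upper}. The lower bound is seen at $(0,1)$, where Proposition~\ref{tip} and \eqref{Theta} give $u-\ol u_\eta-\lambda\le-2\hep+C\ep$. Part (ii) follows from \eqref{gap} and Proposition~\ref{spread}. Part (iii) follows from Proposition~\ref{energy} and \eqref{Theta}.

For the gradient, let $\eta'\in[0,\infty]$ and $E=u-\ol u_{\eta'}-\lambda$. Subtracting the two Hamilton--Jacobi equations and using $\dot\lambda\ge0$, we find, a.e. in $Q$,
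\[
\tfrac12(\pt_xE)^2\le\rho-\ol\rho_{\eta'}-\pt_tE-\pt_x\ol u_{\eta'}\,\pt_xE+\ep\,\pt_x^2u.
\]
Multiply by $\varphi=\varphi_1(x)\varphi_2(t)$, where $\varphi_1,\varphi_2$ are smooth cut-off functions with values in $[0,1]$. We choose them so that $\varphi=1$ on $D$, $\varphi_1=1$ on $[-2,2]$, and $\varphi$ has compact support in $\R\times(0,1]$. Since $\varphi_1=1$ on the support of $\ol\rho_{\eta'}$, we have $\int\varphi_1(\rho-\ol\rho_{\eta'})\,dx\le0$. We integrate the other three terms by parts, the last one twice. By Proposition~\ref{env}(iii) and the integrability of $|\dot l|$,
\begin{equation}\label{grad}
\iint_D(\pt_xu-\pt_x\ol u_{\eta'})^2\le C_D\Big(\ep+\sup_{\operatorname{supp}\varphi}|E|\Big).
\end{equation}
Taking $\eta'=\eta$ and using (i) finishes the proof.
\end{proof}

\begin{proof}[The proof of Corollary~\ref{cor}]
The expansion of $I_{\ep,\eta}$ and the upper bound on $\|\rho-\ol\rho\|$ follow from Theorem~\ref{main} and Proposition~\ref{eta}. The same results give $\|\rho-\ol\rho\|\ge c\eta^{1/6}-C\sqrt\ep$, while Proposition~\ref{spread} gives $\|\rho-\ol\rho\|\ge c\sqrt\ep$. These two inequalities imply the lower bound.

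Let $\ep,\eta\to0$. By Theorem~\ref{main}(i) and Proposition~\ref{eta}, $u-\lambda\to\ol u$ locally uniformly in $\R\times(0,1]$. In the same sense $\lambda+\ep\log\eta\to0$. Thus $u+\ep\log\eta\to\ol u$, and \eqref{grad} with $\eta'=0$ completes the proof of \eqref{LS1}. Likewise $I_{\ep,\eta}+\ep\log\eta\to\ol I$. So each limit in \eqref{LS2} is equivalent to $\ep\log\eta\to0$.

Under this condition,
\[
\limsup\iint_Q\rho(\pt_xu)^2\le\lim\big(2I_{\ep,\eta}-\|\rho\|^2\big)=\iint_Q\ol\rho\,(\pt_x\ol u)^2.
\]
By \eqref{LS1}, every sequence has a subsequence along which $\sqrt\rho\,\pt_xu\to\sqrt{\ol\rho}\,\pt_x\ol u$ a.e., and hence weakly in $L^2(Q)$. The bound on the norms makes the convergence strong, which is \eqref{LS3}.
\end{proof}

\section{The KPZ asymptotics and the proof of Theorem~\ref{main2}}

\subsection*{Background}
The KPZ equation with weak noise is \eqref{kpz} with $V$ replaced by a small multiple of space-time white noise. With our sign convention, large heights correspond to what is usually called the lower tail. The Freidlin--Wentzell principle that leads to \eqref{Phi} is due to Lin and Tsai \cite[Proposition 1.7]{LT1}. Here we study only the variational problem.

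For the narrow wedge, the leading term in Theorem~\ref{main2}(i) was proved in \cite{LT1}, where it is remarked that the method also covers flat data. The whole function $\Phi_0$ was computed by Le Doussal, Majumdar, Rosso and Schehr \cite{LMRS}. Tsai \cite{T} proved their formula by inverse scattering, in a range that includes this tail. Part (i) is therefore not new for $\eta=0$. Our proof uses no integrability, and it shows that the coefficient of $\log H$ in $\Gamma$ passes from $3$ for $\eta\le H^{-3}$ to $2$ for fixed $\eta>0$. For $\eta=0$, part (ii) improves the theorem of \cite{LT2}, which gives an error $o(H)$ on compact sets of the rescaled variables.

\subsection*{The proof of Theorem~\ref{main2}}
We write $f^V_{\ep,\eta}$ for the function in \eqref{FK}. Its definition, and the properties listed after \eqref{bridge}, remain valid for $\eta=0$. For all $\eta\in[0,\infty]$,
\begin{equation}\label{hV}
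h^V=S^0+f^V_{1,\eta}.
\end{equation}

\begin{proof}
Let $J_{\ep,\eta}$ be the maximum of $f^V_{\ep,\eta}(0,1)-\frac12\|V\|^2$, and let $\rho_{\ep,\eta}$ be the maximizer. Replacing $V$ by $V_+$ increases this functional, so it does not matter whether we maximize over $L^2$ or $L^2_+$. For $\eta>0$, \eqref{dual} gives $J_{\ep,\eta}=I_{\ep,\eta}-\lambda_1$. Theorem~\ref{main} then reads
\begin{equation}\label{ren}
J_{\ep,\eta}=\tfrac35\beta_\eta-\ep\,\Gamma(\ep,\eta)+O(\ep),\qquad S^0+f_{\ep,\eta}^{\rho_{\ep,\eta}}=\ol u_\eta+O(\hep)\ \text{ in }\R\times(0,1].
\end{equation}

We first extend \eqref{ren} to $\eta=0$. Fix $\ep$, put $T=1+\eta$, and extend functions by zero to negative times. Let $\mathcal TV(x,t)=TV(\sqrt Tx,Tt-\eta)$. Brownian scaling gives
\[
f^{\mathcal TV}_{\ep,0}(x,t)=f^V_{\ep,\eta}(\sqrt Tx,Tt-\eta)\ \text{ for }Tt\ge\eta,\qquad\|\mathcal TV\|^2=\sqrt T\,\|V\|^2.
\]
As $\eta\to0$ we have $\mathcal TV\to V$ in $L^2$, so $\liminf J_{\ep,\eta}\ge J_{\ep,0}$. On the other hand, $\|\rho_{\ep,\eta}\|$ is bounded. The functional for $\eta=0$ therefore takes the value $J_{\ep,\eta}+O(\eta)$ at $\mathcal T\rho_{\ep,\eta}$. It follows that $J_{\ep,\eta}\to J_{\ep,0}$ and, by uniform concavity, that $\mathcal T\rho_{\ep,\eta}\to\rho_{\ep,0}$ in $L^2$. The continuity of $V\mapsto f^V_{\ep,0}$ and Proposition~\ref{eta} now let us pass to the limit in \eqref{ren}.

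Next let $\eta\in[0,\infty]$ and $\mu\ge1/\ep_0$, and set $V_\mu(x,t)=\mu\,\rho_{1/\mu,\eta}(x/\sqrt\mu,t)$. By scaling, $V_\mu$ is the unique maximizer of $\mu^{3/2}h^V(0,1)-\frac12\|V\|^2$, and the maximum is $\mu^{5/2}J_{1/\mu,\eta}$. By \eqref{ren},
\begin{equation}\label{shape}
h^{V_\mu}(x,t)=\mu\,\ol u_\eta(x/\sqrt\mu,t)+O(\log\mu).
\end{equation}
Uniform concavity shows that $\mu\mapsto V_\mu$ is continuous in $L^2$. Hence $h^{V_\mu}(0,1)=\beta_\eta\mu+O(\log\mu)$ is continuous in $\mu$. Every large $H$ therefore equals $h^{V_\mu}(0,1)$ for some
\begin{equation}\label{mu}
\mu=H/\beta_\eta+O(\log H).
\end{equation}
For this $\mu$, the function $V_\mu$ is the unique minimizer of \eqref{Phi}.

By Proposition~\ref{env}(i),
\[
\mu\,\ol u_\eta(x/\sqrt\mu,t)=\sup_s\big[\mu k(s)+\tfrac12A(s,t)x^2\big],
\]
which is $\beta_\eta$-Lipschitz in $\mu$. So (ii) follows from \eqref{shape} and \eqref{mu}.

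Finally, $\Phi_\eta(H)\ge\nu^{3/2}H-\nu^{5/2}J_{1/\nu,\eta}$ for every $\nu>0$, with equality at $\nu=\mu$. For $\nu\in[H/2\beta_\eta,2H/\beta_\eta]$, an interval that contains $\mu$, \eqref{ren} shows that the right hand side equals
\[
\nu^{3/2}\big(H+\Gamma(1/H,\eta)\big)-\tfrac35\beta_\eta\nu^{5/2}+O(H^{3/2}).
\]
The main term is largest at $\nu=(H+\Gamma(1/H,\eta))/\beta_\eta$, which lies in the same interval. Its value there is the one stated in (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} A. Baradat and L. Monsaingeon, \emph{Small noise limit and convexity for generalized incompressible flows, Schr\"odinger problems, and optimal transport}, Arch. Ration. Mech. Anal. 235 (2020).

\bibitem{CMP} P. Cardaliaguet, S. Munoz and A. Porretta, \emph{Transporting a Dirac mass in a mean field planning problem}, arXiv:2506.16041.

\bibitem{CD} L.-P. Chaintron and S. Daudin, \emph{Optimal rate of convergence in the vanishing viscosity for quadratic Hamilton--Jacobi equations}, arXiv:2502.09103.

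\bibitem{CGP} Y. Chen, T. T. Georgiou and M. Pavon, \emph{On the relation between optimal transport and Schr\"odinger bridges: a stochastic control viewpoint}, J. Optim. Theory Appl. 169 (2016).

\bibitem{G} O. Gu\'eant, \emph{Mean field games equations with quadratic Hamiltonian: a specific approach}, arXiv:1106.3269.

\bibitem{KMS} A. Kamenev, B. Meerson and P. V. Sasorov, \emph{Short-time height distribution in 1d KPZ equation: starting from a parabola}, arXiv:1605.06130.

\bibitem{KK} I. V. Kolokolov and S. E. Korshunov, Phys. Rev. E 80 (2009), 031107.

\bibitem{LMRS} P. Le Doussal, S. N. Majumdar, A. Rosso and G. Schehr, Phys. Rev. Lett. 117 (2016), 070403.

\bibitem{LT1} Y. Lin and L.-C. Tsai, \emph{Short time large deviations of the KPZ equation}, arXiv:2009.10787.

\bibitem{LT2} Y. Lin and L.-C. Tsai, \emph{A lower-tail limit in the weak noise theory}, arXiv:2210.05629.

\bibitem{LS} P.-L. Lions and P. E. Souganidis, \emph{A convergence result for a planning problem for mean field games and rigorous proof of a Ventcel--Freidlin-type Large Deviations Principle for the $1+1$ KPZ equation}, arXiv:2401.02024.

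\bibitem{MKV} B. Meerson, E. Katzav and A. Vilenkin, Phys. Rev. Lett. 116 (2016), 070601.

\bibitem{TZ} W. Tang and Y. P. Zhang, \emph{The convergence rate of vanishing viscosity approximations for mean field games}, arXiv:2303.14560.

\bibitem{T} L.-C. Tsai, \emph{Integrability in the weak noise theory}, arXiv:2204.00614.

\end{thebibliography}

\end{document}
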